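\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PPV}{\check{\mathbb{P}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\proved}{\hspace*{\fill}$\Box$}
\newenvironment{proof}{\noindent{\bf Proof:}}{\proved\par\medskip}

\newtheorem{satz}{Proposition}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{theorem}[satz]{Theorem}

\begin{document}

\title{The Ten Components of the Space of Conics\\
Touching a Quartic Surface with 13 Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a real quartic surface $Q^2=E_1E_2E_3E_4$ with 13 ordinary nodes,
Hadan showed that the touching conics in transversal planes form ten
irreducible components. A short proof is given, based on the quadrics
that envelop the surface. It needs no reality assumption and covers the
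case of 12 nodes as well.
\end{abstract}

\section{Introduction}

The question treated here comes from twistor theory. Kreu{\ss}ler and
Kurke~\cite{KK} related twistor spaces over the connected sum of three
complex projective planes to double covers of $\PP^3$ branched along
real 13-nodal quartics $B$. A general twistor line projects to a conic
that meets $B$ with even multiplicities, so one would like to know the
parameter space of these ``touching conics''. A plane transversal to $B$
contains 63 one-parameter families of them.
Hadan~\cite[Theorem~5.9]{H1} proved that, as the plane moves, the
families sweep out ten irreducible components, according to the
partition
\[ 63=3\cdot 1+6\cdot 8+12. \]

On a general quartic double solid, by contrast, the conics form an
irreducible family \cite[Lemma~1.2]{MT}. Honda~\cite{Ho} used touching
conics to construct twistor spaces from more singular quartics, and
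Dolgachev and Kond\=o~\cite{DK} discuss the components of the space of
double tangents for other nodal quartics. The only proof of the
ten-component theorem known to us is Hadan's.\footnote{Hadan returned to
the subject in~\cite{H2}, which we have not been able to consult. Our
comparisons refer to~\cite{H1}.} It finds the components of the space of
double tangents through the Fano scheme of a nodal cubic threefold, and
the local monodromy through a Gr\"obner basis computation. It then
identifies the monodromy group with $W(D_4)$, using the conjugacy
classes of $W(E_6)$ and the double sixes of a cubic surface, and sorts
the 378 pairs of double tangents into orbits and families.

None of these steps is needed below, and the monodromy group is never
computed. Section~\ref{prel} fixes the notation and contains one local
calculation at a node. In Section~\ref{plane} the 63 families are divided
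into ten sets by linear algebra over $\mathbb{F}_2$. Section~\ref{pairs}
constructs one irreducible variety of pairs of double tangents; the
point is that a certain $4\times4$ determinant has a simple root. In
Section~\ref{main} this variety shows that each of the ten sets yields a
single component.

The tools are classical. For the description of touching conics and
double tangents by points of order two and theta characteristics see
\cite[Chapters~5 and~6]{Do} and~\cite{GH}. The idea of obtaining double
tangents as lines on enveloping quadrics goes back, as far as we know,
to Kummer~\cite{Ku} (cf.~\cite{Je}); the plane sections of these
quadrics are the ``obvious'' families of~\cite{H1}. The reduction to
monodromy and the use of pairs of double tangents are taken
from~\cite{H1}, and deducing transitivity from an irreducible incidence
variety is the method of~\cite{Ha}. No result of~\cite{H1} is used.
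Beyond textbook facts we quote only Theorem~\ref{mumford}, which holds
for every smooth projective curve.

\section{General preliminaries}\label{prel}

Throughout, $B\subset\PP^3_{\CC}$ is the quartic defined by
\[ F=Q^2-E_1E_2E_3E_4, \]
where $Q$ is a quadratic form and the $E_i$ are linear forms. We assume
only that {\em $B$ has at most 13 singular points and that all of them
are ordinary nodes}. The quartics of Hadan's theorem satisfy this
assumption.

\subsection{Spaces of conics}

Let $\Delta\subset\PPV^3$ be the set of planes $H$ for which
$C_H=B\cap H$ is not a smooth quartic curve, and put
$\Omega=\PPV^3\setminus\Delta$. The conics of $\PP^3$ form a
$\PP^5$-bundle over $\PPV^3$. Let $X'$ be the closed subset of conics
having even intersection with $B$. As in~\cite{H1}, $X$ is obtained from
$X'$ by discarding the irreducible components made up of double lines.
The object of study is $X|_\Omega$.

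The following standard criterion will be applied twice.
\begin{itemize}
\item[(I)] If a proper surjective morphism has an irreducible target,
and all its fibres are irreducible of the same dimension, then its
source is irreducible.
\end{itemize}

\subsection{The nodes of the quartic}

A quadratic form $N$, its symmetric matrix and its zero locus are
denoted by the same letter. $\Sing N$ is the projectivised kernel of the
matrix.

\begin{lemma}\label{local}
Let $F=V^2-UN$ with quadratic forms $U,V,N$, and let $p\in\Sing N$
satisfy $V(p)=0$. Then:
\begin{itemize}
\item[a)] $p$ is a node of $B$, and $U(p)\ne0$.
\item[b)] Every line in $\Sing N$ through $p$ meets $V$ transversally at
$p$, and hence in a second point.
\item[c)] $\det(N+2\varepsilon V+\varepsilon^2U)$ vanishes to order
exactly two at $\varepsilon=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $p=(1:0:0:0)$ and affine coordinates $x=(x_1,x_2,x_3)^T$. Up to
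terms of higher order $U=a$ and $V=b^Tx$, while $N=x^TMx$ with $M$
symmetric. Thus the expansion of $F$ begins with $x^T(bb^T-aM)x$. So $p$
is singular on $B$, and $bb^T-aM$ is invertible because $p$ is an
ordinary node. As $bb^T$ has rank at most one, $a\neq0$. This is a).

The direction $x$ of a line as in b) satisfies $Mx=0$, so invertibility
forces $b^Tx\ne0$. Finally, the determinant in c) is
\[
\det\begin{pmatrix}
\varepsilon^2a & \varepsilon b^T+O(\varepsilon^2)\\
\varepsilon b+O(\varepsilon^2) & M+O(\varepsilon)
\end{pmatrix}
=\varepsilon^2\,a\det(M-bb^T/a)+O(\varepsilon^3),
\]
and the coefficient of $\varepsilon^2$ is not zero.
\end{proof}

Apply a) and b) with $V=Q$ and $N=E_iE_j$, $i\neq j$. The locus
$E_i=E_j=0$ is a line, since otherwise $B$ would be singular along a
curve. It meets $Q$ in two distinct nodes, at which the other two linear
forms do not vanish. The six lines thus give twelve different nodes on
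$Q$. Hence
\begin{equation}\label{one}
\mbox{at most one node of $B$ lies outside the quadric $Q$.}
\end{equation}

From now on put $U=E_1E_2$, $W=E_3E_4$ and, for $t\in\CC$,
\[ Q_t=t^2U+2tQ+W,\qquad V_t=tU+Q. \]
Then
\begin{equation}\label{envelope}
F=V_t^2-UQ_t,\qquad
Q_{t+\varepsilon}=Q_t+2\varepsilon V_t+\varepsilon^2U.
\end{equation}

\section{Conics touching a plane section}\label{plane}

Fix $H\in\Omega$. The curve $C=C_H$ is non-hyperelliptic of genus three.
If $K$ is its canonical class, the lines and the conics of $H$
correspond bijectively to the divisors of $|K|$ and $|2K|$. Let
$J=J_H\cong\mathbb{F}_2^6$ be the group of divisor classes $\eta$ with
$2\eta=0$.

A conic having even intersection with $C$ cuts out a divisor $2D$. We
call $\eta=D-K\in J$ its {\em class}. The conics of class $\eta$ are
parametrised by $|K+\eta|$. For $\eta=0$ they are the double lines. For
$\eta\ne0$ the system $|K+\eta|$ is a pencil, by Riemann--Roch. This
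gives 63 disjoint {\em one-parameter families} of touching conics.

\begin{lemma}\label{family}
Let $u$ be a conic of class $\eta\ne0$, and let $F|_H=v^2-uw$ with
quadratic forms $v,w$. Then the conics of class $\eta$ are $u$ and the
conics $t^2u+2tv+w$, $t\in\CC$.
\end{lemma}

\begin{proof}
Let $u\cdot C=2D$. Since $v^2=uw$ on $C$, we have $v\cdot C\ge D$. The
forms $u,v$ are linearly independent, for $F|_H$ is irreducible. So $D$
and the divisors $D_t=(tu+v)\cdot C-D$ form a pencil, which must be all
of $|K+\eta|$. On $C$ we have $u\,(t^2u+2tv+w)=(tu+v)^2$, so
$t^2u+2tv+w$ cuts out $2D_t$.
\end{proof}

\noindent{\bf Remark:} Such $v,w$ always exist: take suitably scaled
conics cutting out $D+D'$ and $2D'$, where $D'\in|D|$, $D'\ne D$. Our
families are therefore the same as those of~\cite{H1}.
\medskip

\begin{theorem}[\cite{Mu}, cf.~\cite{At}]\label{mumford}
Let $\theta$ be a divisor class on a smooth projective complex curve
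with $2\theta=K$. On the group of classes killed by two, the function
$q(\eta)=h^0(\theta+\eta)+h^0(\theta) \bmod 2$ satisfies
\begin{equation}\label{quadratic}
q(\eta+\zeta)=q(\eta)+q(\zeta)+\langle\eta,\zeta\rangle,
\end{equation}
where $\langle\ ,\ \rangle$ is the Weil pairing, a non-degenerate
alternating form over $\mathbb{F}_2$. The parity of $h^0(\theta)$ is
locally constant when the curve and $\theta$ vary in a family.
\end{theorem}

A {\em double tangent} is a line $\ell\subset H$ with
$\ell\cdot C=2\theta_\ell$ for some divisor $\theta_\ell$. The plane $H$
contains no node, hence none of the lines $E_i=E_j=0$. So the equations
$E_i=0$ define four distinct lines $e_i\subset H$. They are double
tangents, because $F=Q^2$ on them. We apply Theorem~\ref{mumford} with
$\theta=\theta_{e_4}$ and write
\[ [\ell]=\theta_\ell-\theta\in J. \]
A class of degree two on $C$ has $h^0\le1$. Therefore $q(\eta)=0$ if and
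only if $\theta+\eta$ is effective, and {\em $\ell\mapsto[\ell]$ is a
bijection from the double tangents onto the zeros of $q$}. For double
tangents $\ell,m$ the conic $\ell+m$ has class $[\ell]+[m]$.

Put $\tau_k=[e_k]$ for $k=1,2,3$. By Lemma~\ref{family}, the conics
$U\cap H=e_1+e_2$ and $W\cap H=e_3+e_4$ have the same class, that is,
$\tau_1+\tau_2=\tau_3$. So $T=\{0,\tau_1,\tau_2,\tau_3\}$ is a subgroup
of order four. Since $q$ vanishes on it, $T\subset T^\perp$
by~(\ref{quadratic}). Define
\begin{gather*}
A_k=\{\eta\in\tau_k^\perp\setminus T^\perp \mid q(\eta)=0\},\qquad
A'_k=\{\eta\in\tau_k^\perp\setminus T^\perp \mid q(\eta)=1\},\\
R=T^\perp\setminus T.
\end{gather*}

\begin{lemma}\label{ten}
\begin{itemize}
\item[a)] $J\setminus\{0\}$ is the disjoint union of the ten sets
$\{\tau_k\}$, $A_k$, $A'_k$ $(k=1,2,3)$ and $R$. They have $1$, $8$, $8$
and $12$ elements respectively, and $A'_k=A_k+\tau_j$ for $j\ne k$.
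\item[b)] Every element of $R$ is a sum of two elements of $A_3$.
\item[c)] For every $\alpha\in A_3$ there is a $t\ne0$ such that
$Q_t\cap H=\ell+\ell'$ with $[\ell]=\alpha$ and $[\ell']=\alpha+\tau_3$.
\end{itemize}
\end{lemma}

\begin{proof}
a) $T^\perp$ has 16 elements, and its three other cosets in $J$ are the
sets $\tau_k^\perp\setminus T^\perp$. On the $k$-th of these we have
$\langle\eta,\tau_j\rangle=1$ for $j\ne k$. So adding $\tau_j$ preserves
this coset and changes the value of $q$.

b) Let $\delta\in R$. As $\tau_3,\tau_1,\delta$ are linearly
independent, there is an $\alpha\in J$ with
\[ \langle\alpha,\tau_3\rangle=0,\qquad
   \langle\alpha,\tau_1\rangle=1,\qquad
   \langle\alpha,\delta\rangle=q(\delta). \]
These equations also hold for $\alpha+\tau_1$, so by a) we may take
$\alpha\in A_3$. Then $q(\alpha+\delta)=0$ by~(\ref{quadratic}), and
hence $\alpha+\delta\in A_3$.

c) Since $q(\alpha+\tau_3)=q(\alpha)=0$, there are double tangents
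$\ell,\ell'$ with the stated classes. The conic $\ell+\ell'$ has class
$\tau_3$. It is neither $e_1+e_2$ nor $e_3+e_4$, because
$\alpha\notin T$. By Lemma~\ref{family} it equals $Q_t\cap H$ for some
$t\ne0$.
\end{proof}

\section{A parameter space of pairs of double tangents}\label{pairs}

\subsection{The enveloping quadrics}

\begin{lemma}\label{quadrics}
\begin{itemize}
\item[a)] For $t\ne0$ the quadric $Q_t$ has rank at least three.
\item[b)] The polynomial $d(t)=\det Q_t$ has a simple root.
\item[c)] For general $(s,t)\in\CC^2$ the quadrics $Q_s$ and $Q_t$ meet
transversally.
\end{itemize}
\end{lemma}

\begin{proof}
Call $(t,p)$ {\em special} if $t\ne0$, $p\in\Sing Q_t$ and $V_t(p)=0$.
By~(\ref{envelope}), Lemma~\ref{local} applies to such a pair. It shows
that $p$ is a node with $Q(p)=-tU(p)\ne0$. By~(\ref{one}) this determines
$p$, and then $t=-Q(p)/U(p)$. So there is at most one special pair.

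a) Otherwise $\Sing Q_t$ would contain a line. By Lemma~\ref{local}\,b)
this line would meet $V_t$ in two distinct points, giving two special
pairs.

b) Apply Lemma~\ref{local}\,c) with $V=Q$ at a node on $\Sing W$, and
again, with the roles of $U$ and $W$ exchanged, at a node on $\Sing U$.
It shows that $d(t)$ and $t^8d(1/t)=\det(U+2tQ+t^2W)$ both vanish to
order exactly two at $t=0$. So $d$ has degree six and has four non-zero
roots, counted with multiplicity.

At such a root $Q_t$ has rank three. If $p$ is its vertex, its adjugate
matrix is $c\,pp^T$ with $c\ne0$, and Jacobi's formula gives
$d'(t)=2c\,V_t(p)$. A multiple non-zero root therefore yields a special
pair. So there is at most one such root, and its multiplicity is two by
Lemma~\ref{local}\,c). At least two simple roots remain.

c) The common zeros of $U,Q,W$ are the eight nodes on the lines
$E_i=E_j=0$ with $i\le2<j$. By B\'ezout's theorem the three quadrics
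meet transversally at these points. Hence two general members of the net
spanned by $U,Q,W$ meet transversally there, and by Bertini's theorem
they do so everywhere else. The $Q_t$, together with $U$, form a smooth
conic in the net. So a general pencil in the net is spanned by two
quadrics $Q_s,Q_t$, and the assertion follows.
\end{proof}

\noindent{\bf Remark:} This lemma is the only place where the bound 13
matters. In the coordinates of \cite[Proposition~2.1]{H1} the special
pair is $t=-1$, $p=(0:0:0:1)$, and $Q_{-1}=4(L_2^2-f_2)$.

\subsection{Incident lines on two quadrics}

Let $\Gamma$ be the curve of pairs consisting of a number $t$ with
$d(t)\ne0$ and one of the two rulings of $Q_t$. In a family of smooth
quadric surfaces, choosing a ruling amounts to choosing a square root of
the determinant. (An automorphism of a form of rank four exchanges the
rulings exactly when it has determinant $-1$.) Thus
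\[ \Gamma\cong\{(t,y)\in\CC^2\mid y^2=d(t)\ne0\}, \]
and $\Gamma$ is irreducible by Lemma~\ref{quadrics}\,b).

Let $S\subset\Gamma\times\Gamma$ be the open set of pairs of rulings
$(\rho,\sigma)$ whose quadrics $Q_s,Q_t$ meet transversally. It is
non-empty by Lemma~\ref{quadrics}\,c). For such a pair $Q_s\cap Q_t$ is
smooth and, being a complete intersection, connected. So it is an
irreducible quartic curve. By (I) the variety
\[ Y'=\{(\rho,\sigma,x)\mid(\rho,\sigma)\in S,\ x\in Q_s\cap Q_t\} \]
is irreducible.

Through $x$ pass exactly one line $\ell$ of $\rho$ and one line $m$ of
$\sigma$. They are distinct, since $Q_s\cap Q_t$ contains no line, so
they span a plane $H$. Let $Y\subset Y'$ be the open set where
$H\in\Omega$. For a point of $Y$, (\ref{envelope}) shows that $\ell$ and
$m$ are double tangents of $C_H$, with $\theta_\ell$ and $\theta_m$ cut
out on them by $V_s$ and $V_t$.

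\begin{satz}\label{realise}
Let $H\in\Omega$ be general, and let $\alpha,\beta\in A_3\subset J_H$
with $\alpha+\beta\notin T$. Then there is a point of $Y$ with plane $H$
whose lines satisfy $[\ell]=\alpha$ and $[m]=\beta$.
\end{satz}

\begin{proof}
We exclude two kinds of planes:
\begin{itemize}
\item[(i)] planes through the vertex of a singular $Q_t$ with $t\ne0$;
\item[(ii)] common tangent planes of two smooth quadrics $Q_s,Q_t$,
$s\ne t$, that do not meet transversally.
\end{itemize}
By Lemma~\ref{quadrics}\,a) and b) there are only finitely many vertices
in (i). By Lemma~\ref{quadrics}\,c) the pairs $(s,t)$ in (ii) form a set
of dimension at most one. For each of them the common tangent planes
form a curve, the intersection of two distinct smooth dual quadrics. So
the excluded planes lie in a surface of $\PPV^3$.

Let $H\in\Omega$ be any other plane. Lemma~\ref{ten}\,c) gives lines
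$\ell\subset Q_s\cap H$ and $m\subset Q_t\cap H$ with $[\ell]=\alpha$,
$[m]=\beta$ and $s,t\ne0$. Here $s\ne t$, since $\beta$ is neither
$\alpha$ nor $\alpha+\tau_3$. Every line on a quadric of rank three
passes through the vertex, so $Q_s$ and $Q_t$ are smooth by (i). The
plane $H$ contains a line of each and is therefore tangent to both. By
(ii) they meet transversally. The rulings of $\ell$ and $m$, together
with $x=\ell\cap m$, give the required point of $Y$.
\end{proof}

\section{The parameter space of touching conics}\label{main}

\subsection{Components and monodromy}

The groups $J_H$ are the fibres of a finite \'etale cover
$\JJ\to\Omega$, the 2-torsion of the relative Jacobian of the curves
$C_H$. Fix a general plane $H_0\in\Omega$. The group
$G=\pi_1(\Omega,H_0)$ acts linearly on $J=J_{H_0}$ by monodromy.

\begin{lemma}\label{components}
The irreducible components of $X|_\Omega$ are pairwise disjoint and
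correspond bijectively to the orbits of $G$ on $J\setminus\{0\}$. The
component belonging to an orbit with $n$ elements consists of $n$
one-parameter families over every $H\in\Omega$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the variety of triples $(H,c,D)$, where
$H\in\Omega$, $c\subset H$ is a conic, and $D$ is an effective divisor
on $C_H$ with $c\cdot C_H=2D$. It is proper over $\Omega$. The
projection $\widetilde X\to X'|_\Omega$ is proper and bijective, hence a
homeomorphism in the Zariski topology.

Consider the proper surjective morphism $\widetilde X\to\JJ$,
$(H,c,D)\mapsto D-K$. The zero section is open and closed in $\JJ$, and
its preimage is the set of double lines. So $X|_\Omega$ is identified
with the preimage of the rest of $\JJ$. There each fibre maps
bijectively onto a pencil $|K+\eta|$ and is thus an irreducible curve.
As $\JJ$ is smooth, its irreducible components are its connected
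components, and these correspond to the orbits of $G$. By (I) each
component other than the zero section has irreducible preimage.
\end{proof}

\subsection{The ten orbits}

\begin{satz}\label{orbits}
The orbits of $G$ on $J\setminus\{0\}$ are the ten sets of
Lemma~\ref{ten}\,a).
\end{satz}

\begin{proof}
The divisors $\theta_{e_i}$ are defined over all of $\Omega$ by the
equations $E_i=Q=0$. So $G$ fixes each $\tau_k$, and by
Theorem~\ref{mumford} it preserves $q$ and the pairing. Each of the ten
sets is therefore invariant.

The irreducible variety $Y$ is connected in the Euclidean topology.
Hence the continuous map
\[ Y\longrightarrow\JJ\times_\Omega\JJ,\qquad
   (\rho,\sigma,x)\longmapsto([\ell],[m]) \]
takes its values in one connected component of this cover of $\Omega$.
By Proposition~\ref{realise} it follows that
\begin{equation}\label{key}
\mbox{all $(\alpha,\beta)\in A_3\times A_3$ with
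$\alpha+\beta\notin T$ lie in one $G$-orbit.}
\end{equation}
Every $\alpha\in A_3$ is the first entry of such a pair, since
$|A_3|=8>|T|$. So $A_3$ is an orbit, and so is $A'_3=A_3+\tau_1$. By
Lemma~\ref{ten}\,b) every element of $R$ is the sum $\alpha+\beta$ of a
pair in~(\ref{key}), so $R$ is an orbit. Finally, renumbering
$E_1,E_2,E_3$ leaves $B$ and $q$ unchanged and permutes the $\tau_k$.
Thus $A_k$ and $A'_k$ are orbits for $k=1,2$ as well.
\end{proof}

Lemma~\ref{components} and Proposition~\ref{orbits} together give
Hadan's theorem, in the following slightly more general form.

\begin{theorem}
Let $B\subset\PP^3$ be a quartic $Q^2=E_1E_2E_3E_4$ with at most 13
singular points, all of them ordinary nodes. Then
$X|_{\PPV^3\setminus\Delta}$ has exactly ten irreducible components.
Over every plane $H\notin\Delta$,
\begin{itemize}
\item three of them consist of a single one-parameter family each,
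\item six of them consist of eight families each, and
\item the last one consists of twelve families.\proved
\end{itemize}
\end{theorem}

\noindent{\bf Remark:} The description of the three types by their
reducible conics, given after the theorem in~\cite{H1}, also follows.
The family of class $\eta$ has a member containing $e_i$ if and only if
$q(\eta+[e_i])=0$. The family $\tau_k$ has two such members, each made
of two of the $e_i$. For $\eta\in A_k\cup A'_k$ the condition holds for
exactly two indices $i$, and the residual lines are not among the $e_j$
because $\eta\notin T$. For $\eta\in R$ it never holds: $\eta+[e_i]$
lies in $R$ again, while $T\cup A_1\cup A_2\cup A_3$ already accounts
for all 28 double tangents.

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, {\em Riemann surfaces and spin structures},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 47--62.

\bibitem{Do} I.~V. Dolgachev, {\em Classical Algebraic Geometry: A
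Modern View}, Cambridge University Press, 2012.

\bibitem{DK} I.~Dolgachev, S.~Kond\=o, {\em Bitangent surfaces and
involutions of quartic surfaces}, \'Epijournal G\'eom. Alg\'ebrique
{\bf 9} (2025), Article~23.

\bibitem{GH} B.~H. Gross, J.~Harris, {\em On some geometric
constructions related to theta characteristics}, in: Contributions to
Automorphic Forms, Geometry, and Number Theory, Johns Hopkins University
Press, 2004.

\bibitem{H1} I.~Hadan, {\em Conics touching a quartic surface with 13
nodes}, arXiv:alg-geom/9602016 (1996).

\bibitem{H2} I.~Hadan, {\em Tangent conics at quartic surfaces and
conics in quartic double solids}, Math. Nachr. {\bf 210} (2000),
127--162.

\bibitem{Ha} J.~Harris, {\em Galois groups of enumerative problems},
Duke Math. J. {\bf 46} (1979), 685--724.

\bibitem{Ho} N.~Honda, {\em Self-dual metrics and twenty-eight
bitangents}, arXiv:math/0403528.

\bibitem{Je} C.~M. Jessop, {\em Quartic Surfaces with Singular Points},
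Cambridge University Press, 1916.

\bibitem{KK} B.~Kreu{\ss}ler, H.~Kurke, {\em Twistor spaces over the
connected sum of 3 projective planes}, Compositio Math. {\bf 82} (1992),
25--55.

\bibitem{Ku} E.~E. Kummer, {\em \"Uber einige besondere Arten von
Fl\"achen vierten Grades}, Monatsber. Akad. Wiss. Berlin (1872).

\bibitem{MT} D.~Markushevich, A.~S. Tikhomirov, {\em A parametrization
of the theta divisor of the quartic double solid}, arXiv:math/0212148.

\bibitem{Mu} D.~Mumford, {\em Theta characteristics of an algebraic
curve}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 181--192.

\end{thebibliography}

\end{document}
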